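\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hA}{\widehat{\cA}}
\newcommand{\hC}{\widehat{\CC}}
\newcommand{\Spi}{\mathcal{S}_\pi}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Fp}{\mathbb{F}_p}
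\newcommand{\cMod}{\widehat{\mathrm{Mod}}{}}
\newcommand{\Prt}{\mathrm{Pr}_{T(t)}}
\newcommand{\too}{\longrightarrow}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator*{\colim}{colim}

\title{Higher Semiadditive Functors Between Chromatic Heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the exact functors from a $T(n)$-local category to a $T(t)$-local category that are higher semiadditive up to a shift.
The shift must come from a compact $p$-adic Lie group of dimension $n-t$, and for such a shift, compatibility with finite covers implies compatibility with all maps of $\pi$-finite spaces.
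In the $K(n)$-local case, the only shift is the iterated $p$-adic free loop space.
We construct the universal such functors and determine which objects they detect.
By categorifying once more, we lift the transchromatic character isomorphism to an equivalence of categories.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Characters and Their Shifts}

All categories in this paper are $\infty$-categories.
We fix a prime $p$ and heights $n\geq 1$ and $t\geq 0$, with the convention $T(0)=K(0)=E_0=\QQ$.

The character of a representation of a finite group $H$ is a function on the free loop space of $BH$, and induction of representations corresponds to summation over fibers.
Hopkins--Kuhn--Ravenel \cite{HKR}, Stapleton \cite{Sta} and Lurie \cite{Lur} constructed an analogous map for the Lubin--Tate spectrum,
\[
E_n^X\too C_t^{L_p^{n-t}X},\qquad L_p^{n-t}X:=\Map(B\ZZ_p^{n-t},X),
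\]
where $X$ lies in the category $\Spi$ of $\pi$-finite spaces, and $C_t$ is the splitting algebra, of height $t$.
Ben-Moshe \cite[Theorem 1]{BM} proved that this map coherently commutes with integration.
He deduced this from his main theorem \cite[Theorem 3]{BM}, according to which Lurie's categorified character
\[
\widehat\chi\colon \cMod_{E_n}^{(-)}\too \cMod_{C_t}^{L_p^{n-t}(-)},
\]
from local systems of $K(n)$-local modules to local systems of $K(t)$-local modules, is a semiadditive $\Spi$-parameterized map.
This means that it is natural in $X\in\Spi^{\mathrm{op}}$, and that the Beck--Chevalley map $(L_p^{n-t}f)_!\,\widehat\chi\to\widehat\chi\, f_!$ and its analogue for $f_*$ are isomorphisms for every map $f$.
Either of the last two conditions implies the other \cite[Corollary 3.17]{CLL}.

We determine all the maps that have this property, with arbitrary source, target and shift.
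By a \emph{$T(n)$-local category} we mean a presentable module over $\Sp_{T(n)}$, and similarly for $K(n)$.
A \emph{shift} is any functor $L\colon\Spi\to\Spi$ that preserves finite limits.
For example, a compact $p$-adic Lie group $G$ defines a shift
\[
L_GX:=\colim_{Q}\Map(BQ,X),
\]
where $Q$ runs over the finite quotients of $G$. For $G=\ZZ_p^{n-t}$ this is $L_p^{n-t}$.

\begin{theorem}[Theorems \ref{automatic} and \ref{shifts}]\label{thmA}
Let $\CC$ be a $T(n)$-local category, $\DD$ a $T(t)$-local category, and $L$ a shift.
A nonzero level-wise exact $\Spi$-parameterized map
\[
\chi\colon\CC^{(-)}\too\DD^{L(-)}
\]
is semiadditive if and only if the following hold:
\begin{enumerate}
\item $\chi$ commutes with $f_!$ for every finite covering map $f$;
\item $L\simeq L_G$ for a compact $p$-adic Lie group $G$ of dimension $n-t$.
\end{enumerate}
In this case $G$ is a torsion-free pro-$p$ group.
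If moreover $\CC$ is $K(n)$-local, or $t\geq n-1$, then $G\cong\ZZ_p^{n-t}$.
\end{theorem}

We call a level-wise exact semiadditive map of this form a \emph{character}.
For $\widehat\chi$, condition (1) holds because the Euler classes are invertible in $C_t$.
We therefore recover the main theorem of \cite{BM} without using tempered ambidexterity (Example \ref{lurie}).

\subsection{Universal Characters}

Condition (1) says that $\chi$ kills the objects induced from proper open subgroups of $G$, so it can be imposed universally.
For this it is convenient to use small categories.
Let $\cA$ be the category of dualizable $T(n)$-local spectra, and let $\CC$ be an $\cA$-module (Definition \ref{modules}).
Examples are $\cA$, $\Perf(E_n)$, and the $\kappa$-compact objects of a $T(n)$-local category for uncountable regular $\kappa$.
Put $\CC^{BG}:=\colim_Q\CC^{BQ}$, and define the \emph{character category}
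\[
\Ch_G(\CC):=\Sp_{T(t)}\otimes\Ind\bigl(\CC^{BG}/\text{induced objects}\bigr).
\]

\begin{theorem}[Theorems \ref{automatic} and \ref{complete}]\label{thmB}
Let $\CC$ be an $\cA$-module, and let $G$ range over the compact $p$-adic Lie groups of dimension $n-t$.
\begin{enumerate}
\item There is a character $\CC^{(-)}\to\Ch_G(\CC)^{L_G(-)}$.
Composition with it identifies colimit preserving functors $\Ch_G(\CC)\to\DD$ with characters $\CC^{(-)}\to\DD^{L_G(-)}$, for every $T(t)$-local category $\DD$.
\item An object $c\in\CC$ has nonzero image in $\Ch_G(\CC)$ for some $G$ if and only if $L_{T(t)}\End(c)\neq0$.
\end{enumerate}
\end{theorem}

The second part plays the role, over the $T(n)$-local sphere, of the faithful flatness of $C_t$ over $L_{K(t)}E_n$.

\subsection{The Twice Categorified Character Map}

The definition of $\Ch_G(\CC)$ makes sense when $G$ acts on $\CC$ through a finite quotient.
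It thus takes local systems of categories on $X$ to local systems of categories on $L_GX$.
The main theorem of \cite{BM} continues to hold at this categorical level.
Write $\Prt$ for the category of $T(t)$-local categories and colimit preserving functors.

\begin{theorem}[Theorem \ref{twice}]\label{thmC}
Let $G$ be a compact $p$-adic Lie group of dimension $n-t$.
The character categories form a semiadditive $\Spi$-parameterized map
$\Mod_\cA^{(-)}\to\Prt^{L_G(-)}$.
In particular, for every $\cA$-module $\CC$ there is an equivalence of categories
\[
\Ch_G(\CC^X)\simeq\Ch_G(\CC)^{L_GX},
\]
natural in $X\in\Span(\Spi)$.
\end{theorem}

For $\CC=\Perf(E_n)$, $G=\ZZ_p^{n-t}$ and $t\geq1$, the right-hand side is the target of $\widehat\chi$ (Proposition \ref{LT}).

The positive parts of the three theorems are proved together, by induction on the truncation level of $X$.
The statement for the path spaces of $X$ formally implies that $\Ch_G(\cA)^{L_GX}$ is a direct factor of $\Ch_G(\cA^X)$.
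A d\'evissage reduces the vanishing of the other factor to the case of Eilenberg--MacLane spaces.
There we use the fact that an additive symmetric monoidal functor cannot increase ranks.
By the computations of Ravenel--Wilson and Lazard, the identity
\[
\binom nm=\sum_i\binom{n-t}{i}\binom{t}{m-i}
\]
says that the first factor already has the full rank.
For the converse, the same bound on ranks shows that the fundamental group of a shift is $p$-adic analytic, and a congruence between Euler characteristics determines its dimension.

\subsection{Relation to Other Work}

\subsubsection{Semiadditive Characters}

The closest earlier work after \cite{BM} is that of Ragimov \cite{Rag}, which concerns characters of $\infty$-commutative monoids, one categorical level below ours.
He introduces characters with a general shift and constructs the universal one as a left adjoint.
Under dimension and orientability assumptions on the shift, he proves blueshift and a base change formula for $T(n)$-local commutative rings.
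He also computes the universal character of $K(n)$-local spectra for the shift $L_p^{n-t}$.
Our results concern functors on all local systems, describe the universal target in the telescopic case too, and determine the form of the shift.

Lurie's study of isotropic tempered local systems \cite[\S6.4--6.5]{Lur} is a precursor of Theorem \ref{thmC}.
Balderrama--Davies--Linskens \cite{BDL} extend the parameterized constructions of \cite{BM} to oriented $\mathbf P$-divisible groups over stacks, and compute the resulting geometric fixed points.
Our proofs use no $p$-divisible group.

\subsubsection{Chromatic Fixed Point Theory}

The bound on ranks uses Jeff Smith's idempotents \cite[Appendix C]{Rav}.
The idea of using them to compare Morava $K$-theories of different heights is due to Kuhn--Lloyd \cite{KL}, and Lemma \ref{smith} is a variant of their argument.
We also use two familiar facts from equivariant homotopy theory: norms are additive modulo induced objects, and Tate constructions are mapping spectra in Verdier quotients \cite{HHR,NS}.

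\subsubsection{Nonabelian Shifts}

We do not know whether a nonabelian group $G$ actually occurs in Theorem \ref{thmA} when $n-t\geq2$.
Such a character would be a purely telescopic phenomenon.
By Corollary \ref{nonab}, one exists if and only if the Borel $T(n)$-local sphere has nonzero geometric fixed points at some nonabelian finite group.

\subsection{Organization}

In Section \ref{sec-prelim}, we state the results that we quote and express semiadditivity in terms of assembly maps.

In Section \ref{sec-cat}, we construct the character categories and prove their formal properties.

In Section \ref{sec-equiv}, we carry out the induction, and deduce Theorem \ref{thmC}, the first part of Theorem \ref{thmB}, and the sufficiency of the conditions in Theorem \ref{thmA}.

In Section \ref{sec-class}, we prove their necessity, and the second part of Theorem \ref{thmB}.

\section{Preliminaries}\label{sec-prelim}

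\begin{notn}
We write $M[X]$ for the colimit of the constant $X$-shaped diagram on $M$, and $\Hom$ for mapping spectra.
Tensor products in a $T(s)$-local category, including those with $E_s$, are $T(s)$-localized.
For a spectrum $M$ with an action of a finite group $Q$, we write $M^{\tau Q}$ for the geometric $Q$-fixed points of the associated Borel equivariant spectrum.
\end{notn}

\subsection{Chromatic Homotopy Theory}

\begin{thm}\label{inputs}
Let $s\geq0$.
\begin{enumerate}
\item \cite{CSY} Every $T(s)$-local category is $\infty$-semiadditive.
\item \cite{HS}, \cite[\S5.1]{CSY} A $T(s)$-local ring spectrum $R$ with $E_s\otimes R=0$ is zero.
\item \cite{RW,HL} The $T(s)$-local $E_s$-module $E_s[K(\Fp,m)]$ is a sum of $p^{\binom sm}$ copies of $E_s$.
\item For $X\in\Spi$, the symmetric monoidal dimension of $E_s[X]$ is the integer $|\pi_0L_p^sX|$.
\item \cite[\S5]{MNN} If $Q$ is a nonabelian finite group, then $(L_s\Sph)^{\tau Q}=0$.
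\end{enumerate}
\end{thm}

Part (4) follows from \cite[Theorem 2]{BM}, since the dimension is the cardinality of the free loop space \cite[\S3.3]{CSY}.
Parts (4) and (5) are used only in Section \ref{sec-class}.

In a presentably symmetric monoidal $T(s)$-local category, the tensor product preserves $\pi$-finite limits by (1).
Hence, for a $\pi$-finite diagram of dualizable objects $M_x$, the internal hom out of $\colim M_x$ is $(\lim M_x^\vee)\otimes-$.
So the dualizable objects are closed under $\pi$-finite colimits, and dually under $\pi$-finite limits.

\begin{defn}\label{modules}
An \emph{$\cA$-module} is a small stable category with $\pi$-finite colimits, together with an action of $\cA=\Sp_{T(n)}^{\mathrm{dbl}}$ that preserves finite and $\pi$-finite colimits in each variable.
These form a category $\Mod_\cA$, whose morphisms are the $\cA$-linear functors preserving these colimits.
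\end{defn}

Every $\cA$-module is $\infty$-semiadditive, and so are the categories $\Mod_\cA$ and $\Prt$, being categories of modules in $\infty$-semiadditive categories of categories \cite{Har,HL,BM2}.
A $T(n)$-local category is the union of the $\cA$-modules formed by its $\kappa$-compact objects, and a local system on a $\pi$-finite space takes values in one of them.
It therefore suffices to prove Theorem \ref{thmA} for $\cA$-modules.

For a small stable category $\cK$, put
\[
\Ind_s(\cK):=\Sp_{T(s)}\otimes\Ind(\cK)\simeq\Fun^{\mathrm{ex}}(\cK^{\mathrm{op}},\Sp_{T(s)}).
\]
This is the universal $T(s)$-local category receiving an exact functor from $\cK$.
It is generated under colimits by $\cK$, and the functor from $\cK$ induces $T(s)$-localization on mapping spectra.

\begin{lem}\label{detect}
Let $\cK$ be a small stably symmetric monoidal category.
Then $E_s\otimes-$ is conservative on the dualizable objects of $\Ind_s(\cK)$, and in particular on those of $\Sp_{T(s)}$.
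\end{lem}

\begin{proof}
The functor $\Hom(\one,-)$ is evaluation at $\one\in\cK$, so it commutes with $E_s\otimes-$.
If $M$ is dualizable and $E_s\otimes M=0$, then $E_s\otimes\End(M)\simeq\Hom(\one,E_s\otimes M\otimes M^\vee)=0$.
Now apply Theorem \ref{inputs}(2).
\end{proof}

\subsection{Compact \texorpdfstring{$p$}{p}-adic Lie Groups}

\begin{thm}[\cite{Laz,DDMS}]\label{lie}
\leavevmode
\begin{enumerate}
\item A compact $p$-adic Lie group of dimension $r$ has arbitrarily small open normal uniform pro-$p$ subgroups $U$.
For these, $\dim H^i(U;\Fp)=\binom ri$, and $V:=U^{p^k}$ is an open normal subgroup with $V/V^{p^k}\cong(\ZZ/p^k)^r$.
\item If every subgroup of every finite quotient of a pro-$p$ group $G$ is generated by $n$ elements, then $G$ is a $p$-adic Lie group of dimension at most $n$.
\end{enumerate}
\end{thm}

A compact $p$-adic Lie group is topologically finitely generated, and its cohomology groups with finite coefficients are finite.
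Induction on the Postnikov tower thus shows that $L_G$ preserves $\pi$-finite spaces, so it is a shift.

\subsection{Shifts and Assembly Maps}

A shift is corepresented by a cofiltered system $P=(P_\alpha)$ of $\pi$-finite spaces, so that $L\simeq\colim_\alpha\Map(P_\alpha,-)$.
For a category $\CC$, put $\CC^P:=\colim_\alpha\CC^{P_\alpha}$.

\begin{defn}
A \emph{$P$-space} is an object $F\in\Spi^P$.
It is represented by maps of $\pi$-finite spaces $F_\alpha\to P_\alpha$, for large $\alpha$, compatible under pullback.
We write $\pi_F\colon F\to\pt$ for the map to the terminal $P$-space, and set
\[
\Gamma F:=\Map(\pt,F),\qquad\CC(F):=\colim_\alpha\CC^{F_\alpha}.
\]
\end{defn}

The functor $\Gamma$ preserves finite limits.
The space $\Gamma F$ is a fiber of $LF_\alpha\to LP_\alpha$, hence is $\pi$-finite.
If $\CC$ has $\pi$-finite colimits, then for $f\colon E\to F$ the functor $f^*\colon\CC(F)\to\CC(E)$ has a left adjoint $f_!$ satisfying base change.
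Indeed, this holds at each stage $\alpha$, compatibly with the transition functors.
For $M\in\CC^P$ we write $M[F]:=\pi_{F!}\pi_F^*M$.

Suppose that $\CC$ and $\DD$ have $\pi$-finite colimits, and let $\Phi\colon\CC^P\to\DD$ be a functor.
For $M\in\CC(F)$, the unit $M\to\pi_F^*\pi_{F!}M$ induces the \emph{assembly map}
\begin{equation}\label{assembly}
\colim_{\gamma\in\Gamma F}\Phi(\gamma^*M)\too\Phi(\pi_{F!}M).
\end{equation}

\begin{prop}\label{yoneda}
The formula $\chi(M)_\gamma=\Phi(\gamma^*M)$ identifies parameterized maps $\chi\colon\CC^{(-)}\to\DD^{L(-)}$ with functors $\Phi\colon\CC^P\to\DD$.
The map $\chi$ commutes with $f_!$ for all maps $f$ if and only if all the maps \eqref{assembly} are isomorphisms.
The same holds for finite covers $f$ and $P$-spaces $F$ with discrete fibers.
The dual statements hold for $f_*$.
\end{prop}

\begin{proof}
The functor $X\mapsto\DD^{\Map(P_\alpha,X)}$ is the right Kan extension of $\DD$ along $\{P_\alpha\}\to\Spi^{\mathrm{op}}$.
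So maps to it from $\CC^{(-)}$ are functors $\CC^{P_\alpha}\to\DD$, and the first claim follows by taking the limit over $\alpha$.

Let $f\colon X\to Y$ and $\delta\in LY$, and let $F$ be the pullback of $f$ along $\delta\colon P\to Y$.
The fiber of $Lf$ over $\delta$ is $\Gamma F$.
By base change, the value at $\delta$ of $(Lf)_!\chi(M)\to\chi(f_!M)$ is the assembly map for the pullback of $M$ to $F$.
Every assembly map arises in this way, with $f$ equal to $F_\alpha\to P_\alpha$.
\end{proof}

\section{Character Categories}\label{sec-cat}

\begin{notn}
In this section $G$ is a profinite group, and $BG$ is the system of the classifying spaces of its finite quotients.
A \emph{$G$-space} is an object of $\Spi^{BG}$, and we use the notation above for $P=BG$.
Terms such as ``$m$-truncated'' refer to the underlying space.
For an open subgroup $U$ and $X\in\Spi$, we write $X^{G/U}$ for the coinduced $G$-space, so that $\Gamma(X^{G/U})\simeq\Map(BU,X)$.
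\end{notn}

\subsection{Construction and Basic Properties}

A \emph{coefficient system} on a $G$-space $F$ is a local system $\CC$ of $\cA$-modules on some $F_\alpha$.
For a $G$-space $E$ over $F$, we put $\CC(E):=\colim_\alpha\lim_{E_\alpha}\CC$.
This extends the previous notation, and $\CC(E)$ is a module over $\cA(E)$.
The functors $f^*$ again have left adjoints, given by colimits over the fibers.
These satisfy base change and the projection formulas
\[
f_!(f^*A\otimes M)\simeq A\otimes f_!M,\qquad f_!(A\otimes f^*M)\simeq f_!A\otimes M.
\]

\begin{defn}
Let $\cI(F)\subset\CC(F)$ be the thick subcategory generated by the objects $M[G/U]:=\one[G/U]\otimes M$, for $M\in\CC(F)$ and proper open subgroups $U\subsetneq G$.
We call its objects \emph{induced}, and set
\[
\hC(F):=\Ind_t\bigl(\CC(F)/\cI(F)\bigr),\qquad\Ch_G(\CC):=\hC(\pt).
\]
\end{defn}

The functors $f^*$ and $f_!$, and the action in each variable, preserve induced objects.
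They therefore descend to the categories $\hC(F)$, together with the adjunctions, base change and the projection formulas.
The category $\hA(F)$ is presentably symmetric monoidal, and the objects coming from $\cA(F)$ are dualizable in it.

\begin{lem}\label{orbit}
If $F$ admits a map to $G/U$ with $U\neq G$, then $\hA(F)=0$.
\end{lem}

\begin{proof}
The map splits the finite cover $F\times G/U\to F$, so $\one\in\cA(F)$ is a retract of $\one[G/U]$.
\end{proof}

\begin{lem}\label{tate}
Let $\CC$ be an $\cA$-module.
\begin{enumerate}
\item For $M,N\in\CC^{BG}$, the mapping spectrum in $\CC^{BG}/\cI$ is $\colim_Q\Hom_\CC(M,N)^{\tau Q}$.
\item If $G$ is finite and $M\in\CC^{BG}$ vanishes in $\Ch_G(\CC)$, then $M$ lies in the localizing subcategory of $\Ind_t(\CC^{BG})$ generated by the objects $M[G/U]$ with $U\neq G$.
\end{enumerate}
\end{lem}

\begin{proof}
Verdier quotients commute with filtered colimits, so we may assume that $G$ is finite.
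Let $S=\coprod_{U\neq G}G/U$, and form the cofiber sequence
\[
\bigl|N[S^{\bullet+1}]\bigr|\too N\too\widetilde N
\]
in $\Ind(\CC^{BG})$.
The first term lies in the localizing subcategory generated by the objects $N[G/U]$ with $U\neq G$.
For such $U$, an extra degeneracy shows that $\widetilde N[G/U]=0$.
As $\one[G/U]$ is self-dual, $\widetilde N$ is right orthogonal to $\cI$.
So $N\mapsto\widetilde N$ is the localization away from $\cI$.
Applying $\Hom(M,-)$ gives the isotropy separation sequence, which proves (1).
The localization preserves colimits, so it has the same description after tensoring with $\Sp_{T(t)}$. This proves (2).
\end{proof}

\begin{lem}\label{norm}
For an open subgroup $U\subset G$, the functor
\[
N_U\colon\cA\too\Ch_G(\cA),\qquad M\longmapsto M^{\otimes G/U},
\]
is symmetric monoidal and additive, and it sends $\one[X]$ to $\one[X^{G/U}]$.
\end{lem}

\begin{proof}
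Only additivity requires proof.
By distributivity, $(M\oplus M')^{\otimes G/U}$ is the pushforward, from the $G$-set of subsets $S\subset G/U$, of the objects $M^{\otimes S}\otimes M'^{\otimes S^c}$.
By Lemma \ref{orbit}, only the two $G$-fixed subsets contribute in $\Ch_G(\cA)$.
These give $N_U(M)$ and $N_U(M')$.
\end{proof}

\subsection{Stalks}

For the rest of this section, $G$ is a compact $p$-adic Lie group of any dimension, possibly finite.
Let $\CC$ be a coefficient system on $F$.
The \emph{stalk} functors $\gamma^*$, for $\gamma\in\Gamma F$, assemble into a functor
\[
j^*=j_F^*\colon\hC(F)\too\lim_{\gamma\in\Gamma F}\Ch_G(\gamma^*\CC).
\]
It preserves limits and colimits, so it has a left adjoint $j_!$.
Writing $i_\gamma\colon\pt\to\Gamma F$ for the point $\gamma$, we have $j_!i_{\gamma!}\simeq\gamma_!$.
Every object $w$ of the target is $\colim_\gamma i_{\gamma!}w_\gamma$.

The functors $j^*$ commute with pullback, so a map $f\colon E\to F$ has a Beck--Chevalley map
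\[
\beta_f\colon(\Gamma f)_!\,j_E^*\too j_F^*\,f_!.
\]
For $F=\pt$, it is obtained by applying $\pi_{E!}$ to the counit $j_!j^*\to\mathrm{id}$.
If in addition $\CC$ is constant, it is the assembly map \eqref{assembly} of the canonical functor $\CC^{BG}\to\Ch_G(\CC)$.
In general, base change identifies the value of $\beta_f$ at $\delta\in\Gamma F$ with the map $\beta$ of the fiber $E_\delta\to\pt$.

\begin{defn}
Let $q_F\in\hA(F)$ be the cofiber of the counit $j_!j^*\one\to\one$, and let $R_F:=\pi_{F!}q_F$.
We say that $F$ \emph{has enough points} if $q_F=0$.
The \emph{path spaces} of $F$ are the $G$-spaces $\pt\times_F\pt$ associated with pairs of points of $\Gamma F$.
\end{defn}

\begin{example}\label{sets}
Finite $G$-sets have enough points, by Lemma \ref{orbit}.
\end{example}

\begin{prop}\label{stalks}
Let $\CC$ be a coefficient system on $F$.
\begin{enumerate}
\item For $M\in\hC(F)$, the cofiber of $j_!j^*M\to M$ is $q_F\otimes M$.
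In particular, if $F$ has enough points, then $j^*$ is fully faithful.
\item If the path spaces of $F$ have enough points, then $j_!$ is fully faithful.
\end{enumerate}
\end{prop}

\begin{proof}
For $w\in\Ch_G(\cA)^{\Gamma F}$, consider the projection map $j_!(w\otimes j^*M)\to j_!w\otimes M$.
When $w$ is in the image of $i_{\gamma!}$, it is an isomorphism by the projection formula for $\gamma$.
By taking colimits it is one for all $w$.
The case $w=\one$ identifies the counit at $M$ with the counit at $\one$ tensored with $M$, proving (1).

For (2), it suffices to show that the unit $i_{\gamma!}\to j^*j_!i_{\gamma!}\simeq j^*\gamma_!$ is an isomorphism for each $\gamma$.
This map is $\beta_\gamma$.
Its value at $\delta$ is the map $\beta$ of the path space from $\gamma$ to $\delta$, which is an isomorphism by (1).
\end{proof}

\begin{prop}\label{split}
Suppose that the path spaces of $F$ have enough points.
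\begin{enumerate}
\item All stalks of $q_F$ vanish.
\item If $f_!q_F=0$ for some map $f\colon F\to F'$, then $F$ has enough points.
\item There is a splitting $\one[F]\simeq\one[\Gamma F]\oplus R_F$ in $\Ch_G(\cA)$.
The object $R_F$ is dualizable, and is a retract of $\Sym^{p-1}R_F$.
\end{enumerate}
\end{prop}

Here $\Sym^{p-1}$ denotes the image of the averaging idempotent in $\ZZ_{(p)}[\Sigma_{p-1}]$.

\begin{proof}
Part (1) follows from Proposition \ref{stalks}(2).
The object $e:=j_!\one\simeq\colim_{\gamma\in\Gamma F}\gamma_!\one$ is a $\pi$-finite colimit of dualizable objects.
So $e$ is dualizable, and hence so is $q_F$.
Since $j^*$ is symmetric monoidal, $j^*q_F^\vee=0$, and therefore $e\otimes q_F^\vee\simeq j_!j^*q_F^\vee=0$.
Thus the boundary map $q_F\to\Sigma e$ is null, and $\one\simeq e\oplus q_F$.

The split inclusion $q_F\to\one=f^*\one$ is adjoint to a map out of $f_!q_F$, which proves (2).
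Applying $\pi_{F!}$ gives the splitting in (3), and with it the dualizability of $R_F$.
As $e\otimes q_F=0$, the inclusion $q_F\to\one$ makes $q_F$ an idempotent cocommutative coalgebra.
The functor $\pi_{F!}$ is oplax symmetric monoidal, so $R_F$ is a cocommutative counital coalgebra.
Its comultiplication $R_F\to R_F^{\otimes(p-1)}$ factors through $\Sym^{p-1}R_F$, and the counit provides a retraction.
\end{proof}

\section{The Character Equivalence}\label{sec-equiv}

\subsection{A Bound on Ranks}

\begin{lem}\label{smith}
Let $M\in\cA$ satisfy $E_n\otimes M\simeq E_n^{\oplus d}$ as $E_n$-modules.
Let $\Psi$ be an additive symmetric monoidal functor from $\cA$ to a presentably symmetric monoidal $T(t)$-local category.
If $\Psi(M)\simeq\one^{\oplus d}\oplus R$, then $\Sym^{p-1}R=0$.
\end{lem}

\begin{proof}
We work in the homotopy categories.
Put $s=p-1$, and consider the partition
\[
\lambda=\bigl((d+1)s,\ ds,\ \dots,\ 2s,\ s\bigr),
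\]
of size $r$, say.
The box in the row of length $is$ and in column $ks-a$, where $1\leq k\leq i$ and $0\leq a<s$, has hook length $p(i-k)+a+1$.
These numbers are prime to $p$.
By the hook length formula, the central idempotent $e_\lambda\in\QQ[\Sigma_r]$ lies in $\ZZ_{(p)}[\Sigma_r]$.

Let $V=\ZZ_{(p)}^d$.
Since $\lambda$ has $d+1$ rows, Schur--Weyl duality gives $e_\lambda V^{\otimes r}=0$.
So $E_n\otimes e_\lambda M^{\otimes r}=0$, and $e_\lambda M^{\otimes r}=0$ by Lemma \ref{detect}.
It follows that $e_\lambda$ acts by zero on $\Psi(M)^{\otimes r}$.

Expanding the tensor power, we find in $\Psi(M)^{\otimes r}$ the $\Sigma_r$-equivariant summand
\[
W\otimes\Sym^sR,\qquad W:=\Ind_{\Sigma_{r-s}\times\Sigma_s}^{\Sigma_r}\bigl(V^{\otimes(r-s)}\boxtimes\mathrm{triv}\bigr),
\]
on which $\Sigma_r$ acts through $W$.
The partition obtained from $\lambda$ by deleting its last row has $d$ rows, so its representation occurs in $V^{\otimes(r-s)}\otimes\QQ$.
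By Pieri's rule, the representation of $\lambda$ occurs in $W\otimes\QQ$.
Thus $e_\lambda W$ is a nonzero free $\ZZ_{(p)}$-module, and $e_\lambda W\otimes\Sym^sR=0$.
\end{proof}

\subsection{Enough Points}

\begin{notn}
For the rest of this section, $G$ is a compact $p$-adic Lie group of dimension $n-t$.
\end{notn}

\begin{thm}\label{enough}
Every $G$-space has enough points.
\end{thm}

\begin{proof}
We treat $m$-truncated $G$-spaces by induction on $m$, starting from Example \ref{sets}.
Let $m\geq1$.
Path spaces of $m$-truncated $G$-spaces are $(m-1)$-truncated, so Proposition \ref{split} applies to every $m$-truncated $G$-space.
We first record two facts about a map $f\colon E\to F$ of such spaces.

\smallskip
(a) \emph{If $F$ and all the fibers $E_\delta$, for $\delta\in\Gamma F$, have enough points, then so does $E$.}
The restriction of $q_E$ to $E_\delta$ has vanishing stalks, so it is zero.
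By base change, $f_!q_E$ has vanishing stalks, so it is zero as well.
Now apply Proposition \ref{split}(2).

\smallskip
(b) \emph{If $E$ has enough points and $f_!\one\in\cA(F)$ has invertible dimension, then $F$ has enough points.}
The object $f^*q_F$ has vanishing stalks, so $f_!\one\otimes q_F\simeq f_!f^*q_F=0$.
By the assumption on the dimension, $\one$ is a retract of $f_!\one\otimes(f_!\one)^\vee$.
Hence $q_F=0$.

\smallskip
In the first three steps, $U\subset G$ is any open normal uniform subgroup.

\smallskip
\underline{Step 1}: \emph{For $X=K(\Fp^a,m)$, the $G$-space $F=X^{G/U}$ has enough points.}
By Theorem \ref{inputs}(3), the module $E_n[X]$ is free of rank $d=p^{a\binom nm}$.
On the other hand,
\[
\Gamma F\simeq\Map(BU,X)\simeq\prod_{i=0}^mK\bigl(H^i(U;\Fp^a),m-i\bigr).
\]
By Theorems \ref{inputs}(3) and \ref{lie}(1), the module $E_t[\Gamma F]$ is free of rank
\[
p^{\,a\sum_i\binom{n-t}{i}\binom{t}{m-i}}=d.
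\]
Let $\Psi=E_t\otimes N_U(-)$, with values in the $E_t$-modules of $\Ch_G(\cA)$.
Lemma \ref{norm} and Proposition \ref{split}(3) give $\Psi(\one[X])\simeq\one^{\oplus d}\oplus(E_t\otimes R_F)$.
By Lemma \ref{smith}, $\Sym^{p-1}(E_t\otimes R_F)$ vanishes, and so does its retract $E_t\otimes R_F$.
Lemma \ref{detect} gives $R_F=0$, and Proposition \ref{split}(2) applies.

\smallskip
\underline{Step 2}: \emph{Let $X=K(A,m)$ for a finite group $A$. If $X^{G/U}$ has enough points for all $U$, then so does every $G$-space $F$ with underlying space $X$.}
Choose $U$ such that $F$ is defined over $B(G/U)$, and consider the unit map $F\to X^{G/U}$.
On underlying spaces it has a retraction, so it is injective on $\pi_m$, and its fibers are $(m-1)$-truncated.
The claim follows from (a) and the inductive hypothesis.

\smallskip
\underline{Step 3}: \emph{The $G$-space $K(A,m)^{G/U}$ has enough points for every finite group $A$, abelian if $m\geq2$.}
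Suppose first that $A$ is a nontrivial $p$-group, and let $Z\subset A$ be central of order $p$.
The fibers of $K(A,m)^{G/U}\to K(A/Z,m)^{G/U}$ have underlying space $K(\Fp^{[G:U]},m)$.
They have enough points by Steps 1 and 2, and we conclude by (a) and induction on $|A|$.

In general, let $S\subset A$ be a Sylow $p$-subgroup, and let $Y$ be the fiber of the underlying map of $f\colon K(S,m)^{G/U}\to K(A,m)^{G/U}$.
For $m=1$, it is a finite set of order prime to $p$.
For $m\geq2$, it is connected with homotopy groups of order prime to $p$, so $\one[Y]\simeq\one$.
In both cases $\one[Y]\in\cA$ has invertible dimension.
Invertibility in $\cA(-)$ is checked pointwise, so (b) applies.

\smallskip
\underline{Step 4}: Let $F$ be any $m$-truncated $G$-space.
The fibers of $F\to\tau_{\leq m-1}F$ have enough points by Steps 2 and 3, and the target has enough points by induction.
So $F$ has enough points by (a).
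\end{proof}

\subsection{Automatic Semiadditivity}

\begin{thm}\label{automatic}
Let $\CC$ be an $\cA$-module and $\DD$ a $T(t)$-local category.
Let $\Phi\colon\CC^{BG}\to\DD$ be an exact functor, with associated parameterized map $\chi\colon\CC^{(-)}\to\DD^{L_G(-)}$.
The following are equivalent:
\begin{enumerate}
\item $\chi$ is semiadditive;
\item $\chi$ commutes with $f_!$ for all finite covers $f$;
\item $\Phi$ kills the induced objects.
\end{enumerate}
Consequently, characters $\CC^{(-)}\to\DD^{L_G(-)}$ correspond to colimit preserving functors $\Ch_G(\CC)\to\DD$.
\end{thm}

\begin{proof}
Clearly (1) implies (2).
Since $\Gamma(G/U)$ is empty for $U\neq G$, Proposition \ref{yoneda} shows that (2) implies (3).
The functors satisfying (3) correspond to the colimit preserving functors out of $\Ch_G(\CC)$, by its definition.
It thus remains to prove (1) for the canonical functor $\CC^{BG}\to\Ch_G(\CC)$.
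By Proposition \ref{stalks}(1), its assembly map at $M\in\CC(F)$ has cofiber $\pi_{F!}(q_F\otimes M)$, which is zero by Theorem \ref{enough}.
\end{proof}

\begin{example}\label{lurie}
Let $G=\ZZ_p^{n-t}$ and $Q_k=G/p^k$.
By the formula recalled in \cite[\S4.4]{BM}, the map $\widehat\chi$ corresponds to
\[
\Phi(M)=L_{K(t)}\colim_k\bigl(C_t\otimes_{E_n^{BQ_k}}M^{hQ_k}\bigr).
\]
A proper subgroup $H\subset Q_k$ lies in the kernel of a nontrivial homomorphism $Q_k\to S^1$.
Its Euler class acts by zero on $M[Q_k/H]^{hQ_k}\simeq M^{hH}$, and is invertible in $C_t$.
So $\Phi$ kills the induced objects, and $\widehat\chi$ is semiadditive.
\end{example}

\begin{example}
The functor $C_G(M):=L_{T(t)}\colim_QM^{\tau Q}$ on $\Sp_{T(n)}^{BG}$ is exact and kills the induced objects, by Lemma \ref{tate}(1).
So it defines a character $\Sp_{T(n)}^{(-)}\to\Sp_{T(t)}^{L_G(-)}$.
The decategorification of \cite[\S3.2 and \S3.4]{BM} gives, for every $T(n)$-local spectrum $M$, an isomorphism $C_G(M^X)\simeq C_G(M)^{L_GX}$ natural in $X\in\Span(\Spi)$.
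\end{example}

\subsection{Local Systems of Categories}

The construction $\CC\mapsto\Ch_G(\CC)$ is a functor $\Mod_\cA^{BG}\to\Prt$.

\begin{thm}\label{twice}
The associated parameterized map $\Mod_\cA^{(-)}\to\Prt^{L_G(-)}$ is semiadditive.
In particular, $\Ch_G(\CC^X)\simeq\Ch_G(\CC)^{L_GX}$, naturally in $\CC\in\Mod_\cA$ and $X\in\Span(\Spi)$.
\end{thm}

\begin{proof}
It suffices to show that the map commutes with all $f_*$.
By the dual form of Proposition \ref{yoneda}, we must show that the coassembly map
\[
\Ch_G(\pi_{F*}\CC)\too\lim_{\gamma\in\Gamma F}\Ch_G(\gamma^*\CC)
\]
is an equivalence for every coefficient system $\CC$ on a $G$-space $F$.
Limits in $\Mod_\cA$ and $\Prt$ are computed on underlying categories.
So the source is $\hC(F)$ and the map is $j^*$.
It is an equivalence by Theorem \ref{enough} and the two parts of Proposition \ref{stalks}.
The last claim follows by decategorification \cite[\S3.2 and \S3.4]{BM}.
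\end{proof}

\begin{prop}\label{LT}
For $1\leq t\leq n$ and $G=\ZZ_p^{n-t}$, we have $\Ch_G(\Perf(E_n))\simeq\cMod_{C_t}$.
\end{prop}

\begin{proof}
The perfect $E_n$-modules are the dualizable $K(n)$-local ones \cite[Proposition 10.11]{Mat}, so they form an $\cA$-module.
By Lemma \ref{tate}, the unit of the character category has endomorphism ring $L_{K(t)}\colim_kE_n^{\tau Q_k}$.
The ring $E_n^{\tau Q_k}$ is obtained from $E_n^{BQ_k}$ by inverting the Euler classes of the nontrivial homomorphisms to $S^1$.
So the endomorphism ring is $L_{K(t)}C_t$, by the construction of $C_t$ in \cite[\S2]{Sta}.
It remains to show that the unit generates.
As $t\geq1$, it suffices to show that $M/p$ lies in the thick subcategory generated by $\one$, for all $M\in\Perf(E_n)^{BQ_k}$.

Embed $Q_k$ in $T=(S^1)^{n-t}$, giving $i\colon BQ_k\to BT$.
The object $i^*i_!M$ is the total cofiber of the endomorphisms $g-1$ of $M$, where $g$ runs over the standard generators of $Q_k$.
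These are nilpotent modulo $p$, so $M/p$ lies in the thick subcategory generated by $i^*i_!M$.

We finish with the unipotence argument of \cite{MNN17}, applied to $N=i_!M\in\Perf(E_n)^{BT}$.
Write $\pi_*E_n^{BT}=\pi_*E_n[[x_1,\dots,x_{n-t}]]$.
The module $N^{hT}$ is complete with respect to the $x_j$, and its reduction modulo them is the underlying module of $N$.
Hence $(-)^{hT}$ is conservative, and $\pi_*N^{hT}$ is finitely generated over a regular ring.
So $N^{hT}$ is perfect, and $N\simeq\one\otimes_{E_n^{BT}}N^{hT}$ lies in the thick subcategory generated by $\one$.
\end{proof}

\section{The Classification of Shifts}\label{sec-class}

In this section we apply Proposition \ref{split} to $1$-truncated $G$-spaces.
By Example \ref{sets}, this requires no assumption on the dimension of $G$.

\subsection{Rank and Dimension}

\begin{prop}\label{rank}
Let $G$ be a profinite group with $\Ch_G(\cA)\neq0$.
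Then $G$ is a pro-$p$ group, and a $p$-adic Lie group of dimension at most $n$.
\end{prop}

\begin{proof}
For each finite quotient $Q$ there is a symmetric monoidal functor $\Ch_Q(\cA)\to\Ch_G(\cA)$, so $\Ch_Q(\cA)\neq0$.
By Theorem \ref{lie}(2), we may assume that $G$ is finite, and must show that it is a $p$-group whose subgroups are generated by $n$ elements.

Let $S\subset G$ be a Sylow $p$-subgroup.
The object $\one[G/S]$ has invertible dimension, so it is nonzero in $\Ch_G(\cA)$.
Hence $S=G$.

Let $U\subset G$ be a subgroup, and $b$ its minimal number of generators.
Then $\Map(BU,BC_p)$ has $p^b$ components.
By Lemma \ref{norm} and Proposition \ref{split}(3), $N_U(\one[BC_p])$ has $\one^{\oplus p^b}$ as a summand.
If $b>n$, we can write it as $\one^{\oplus p^n}\oplus R$, where $\one$ is a summand of $R$, and hence of $\Sym^{p-1}R$.
This contradicts Lemma \ref{smith}, since $E_n[BC_p]$ has rank $p^n$.
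\end{proof}

Let $u_s(N):=|\pi_0L_p^sB\Sigma_N|$ be the number of isomorphism classes of $\ZZ_p^s$-sets with $N$ elements.

\begin{lem}\label{count}
If $s\neq s'$, then $u_s(N)\not\equiv u_{s'}(N)\pmod p$ for some $N$.
\end{lem}

\begin{proof}
Let $a_k$ be the number of subgroups of index $p^k$ in $\ZZ_p^s$.
Counting Hermite normal forms gives $\sum_ka_kx^k=\prod_{i=0}^{s-1}(1-p^ix)^{-1}$.
Decomposing sets into orbits, we obtain in $\Fp[[z]]$
\[
\sum_Nu_s(N)z^N=\prod_k(1-z^{p^k})^{-a_k}=(1-z)^{-\zeta_s},
\qquad
\zeta_s:=\sum_ka_kp^k=\prod_{i=1}^s(1-p^i)^{-1}\in\ZZ_p.
\]
The numbers $\zeta_s$ are distinct, since $\zeta_s/\zeta_{s'}\equiv1-p^{s+1}\pmod{p^{s+2}}$ for $s<s'$.
The claim follows, because the homomorphism $\ZZ_p\to\Fp[[z]]^\times$ given by $a\mapsto(1-z)^a$ is injective.
\end{proof}

\begin{prop}\label{dimension}
Let $G$ be a pro-$p$ group which is a $p$-adic Lie group of dimension $r\neq n-t$.
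Then there is a connected $1$-truncated $G$-space $F$ such that $\one\in\Ch_G(\cA)$ is a retract of $R_F\otimes R_F^\vee$.
\end{prop}

\begin{proof}
By Lemma \ref{count}, choose $N$ with $u_n(N)\not\equiv u_{r+t}(N)\pmod p$, and then $k$ with $p^k\geq N$.
By Theorem \ref{lie}(1), choose an open normal subgroup $V$ with $V/V^{p^k}\cong(\ZZ/p^k)^r$.
Put $F=(B\Sigma_N)^{G/V}$.
It suffices to show that
\[
\dim R_F=\dim\one[F]-\dim\one[\Gamma F]
\]
is invertible.

Every homomorphism $V\to\Sigma_N$ factors through $V/V^{p^k}$, so $L_p^t\Gamma F$ has $u_{r+t}(N)$ components.
By Theorem \ref{inputs}(4), $\dim\one[\Gamma F]$ becomes $u_{r+t}(N)$ after tensoring with $E_t$.
By Lemma \ref{detect}, it now suffices to show that $\dim\one[F]-u_{r+t}(N)$ is invertible.

This endomorphism of $\one$ is defined in $\cA^{BG}$.
There, invertibility can be checked on the underlying object, and then after tensoring with $E_n$.
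It becomes the integer $u_n(N)^{[G:V]}-u_{r+t}(N)$.
This is prime to $p$, because $[G:V]$ is a power of $p$.
\end{proof}

\subsection{The Shift of a Character}

\begin{lem}\label{pizero}
Let $D$ be a nonzero object of a presentable stable category.
A map of spaces $Y\to Y'$ that induces an isomorphism $D[Y]\to D[Y']$ is bijective on $\pi_0$.
\end{lem}

\begin{proof}
Each component of $Y'$ contributes a summand that has $D$ as a retract, which gives surjectivity.
Suppose that $y_1,y_2\in Y$ lie in different components and map to the same one.
Then the two maps $D\to D[Y]$ that they define are homotopic.
Let $D[Y]\to D$ be the fold map on the component of $y_1$, and zero elsewhere.
Composing with it gives $\mathrm{id}_D=0$, a contradiction.
\end{proof}

\begin{thm}\label{shifts}
Let $\CC$ be an $\cA$-module, $\DD$ a $T(t)$-local category, and $\CC^{(-)}\to\DD^{L(-)}$ a nonzero character.
Then $L\simeq L_G$ for a torsion-free pro-$p$ group $G$ which is a $p$-adic Lie group of dimension $n-t$.
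If the mapping spectra of $\CC$ are $K(n)$-local, or if $t\geq n-1$, then $G\cong\ZZ_p^{n-t}$.
\end{thm}

\begin{proof}
Let $P$ corepresent $L$, and let $\Phi\colon\CC^P\to\DD$ be the exact functor given by Proposition \ref{yoneda}.
Its assembly maps are isomorphisms.
Choose $c\in\CC^P$ with $D:=\Phi(c)\neq0$.

\smallskip
\underline{Step 1}: \emph{$P$ is connected.}
Let $Y$ be a set with two points.
The composite $D[Y]\to D[LY]\to\Phi(c[Y])$ is an isomorphism by additivity, and the second map is an assembly map.
By Lemma \ref{pizero}, the set $LY=\Map(P,Y)$ has two points.
So $P$ is connected, and its $1$-truncation is $BG$ for a profinite group $G$.

\smallskip
\underline{Step 2}: \emph{$G$ is a pro-$p$ group and a $p$-adic Lie group.}
Define $\Psi\colon\cA^{BG}\to\DD$ by $\Psi(M)=\Phi(M|_P\otimes c)$.
For a $G$-space $F$, the assembly map of $\Psi$ at $\pi_F^*M$ factors as
\begin{equation}\label{compare}
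\Psi(M)[\Gamma F]\too\Psi(M)[\Gamma(F|_P)]\xrightarrow{\ \sim\ }\Psi(M[F]).
\end{equation}
When $F$ is $1$-truncated, so are the spaces $F_\alpha$.
Then $\Gamma F\simeq\Gamma(F|_P)$, and \eqref{compare} is an isomorphism.
In particular, $\Psi$ kills the induced objects, and extends to a colimit preserving functor $\overline\Psi\colon\Ch_G(\cA)\to\DD$.
As $\overline\Psi(\one)=D\neq0$, Proposition \ref{rank} applies.

\smallskip
\underline{Step 3}: \emph{$G$ has dimension $n-t$.}
The cofiber of \eqref{compare} is $\overline\Psi(R_F\otimes M)$.
For $1$-truncated $F$, it vanishes for all $M\in\cA^{BG}$, and therefore for all $M\in\Ch_G(\cA)$.
If the dimension were not $n-t$, taking $F$ as in Proposition \ref{dimension} and $M=R_F^\vee$ would give $D=0$.

\smallskip
\underline{Step 4}: \emph{$L\simeq L_G$.}
Theorem \ref{automatic} now applies to $\Psi$, so \eqref{compare} is an isomorphism for every $G$-space $F$.
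Taking $M=\one$, Lemma \ref{pizero} shows that $\Gamma F\to\Gamma(F|_P)$ is bijective on $\pi_0$.
The same holds for the iterated path spaces of $F$, so this map is an equivalence.
For $F$ constant with value $X$, it is the natural map $L_GX\to LX$.

\smallskip
\underline{Step 5}: \emph{The remaining claims.}
Let $X=K(\Fp,n+1)$.
By Theorem \ref{inputs}(3) and Lemma \ref{detect}, the map $c[X]\to c$ is an isomorphism.
Hence so is $D[L_GX]\to D$, and $H^{n+1}(G;\Fp)=\pi_0L_GX$ is trivial.
So the pro-$p$ group $G$ has finite cohomological dimension, and is torsion-free.
If $t=n$, it is finite, hence trivial.
If $t=n-1$, it has an open subgroup $\ZZ_p$, so it has cohomological dimension one \cite{Ser}.
It is then a free pro-$p$ group, and therefore $\ZZ_p$.

Finally, $\Phi$ factors through $\Ch_G(\CC)$, so $c$ is nonzero there.
By Lemma \ref{tate}, the ring $\End_\CC(c)^{\tau Q}$ is nonzero for all sufficiently large finite quotients $Q$.
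If $\End_\CC(c)$ is $K(n)$-local, this ring is a module over $(L_n\Sph)^{\tau Q}$.
By Theorem \ref{inputs}(5), $G$ is then abelian, and so $G\cong\ZZ_p^{n-t}$.
\end{proof}

\subsection{Existence of Characters}

Let $\CC$ be an $\cA$-module and $c\in\CC$.
We say that a profinite group $G$ \emph{detects} $c$ if $c$, with the trivial action, is nonzero in $\Ch_G(\CC)$.
By Lemma \ref{tate}, this means that the ring $\colim_Q\End(c)^{\tau Q}$ is not $T(t)$-acyclic.
Since $T(t)$ can be chosen to be a ring, a filtered colimit of rings is $T(t)$-acyclic exactly when one of its terms is.
So $G$ detects $c$ if and only if all its finite quotients do.

\begin{thm}\label{complete}
Every profinite group that detects $c$ is a quotient of a compact $p$-adic Lie group of dimension $n-t$ that detects $c$.
In particular, $c$ is detected by such a Lie group if and only if $L_{T(t)}\End(c)\neq0$.
\end{thm}

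\begin{proof}
The second claim is the first one for the trivial group.
By Proposition \ref{rank}, every detecting group is a pro-$p$ Lie group of dimension at most $n$.
Among those that surject onto the given one, choose $G$ of maximal dimension.
There is no infinite tower of non-injective surjections of detecting groups over $G$, since its limit would detect $c$ and have larger dimension.
We may therefore assume that every surjection from a detecting group onto $G$ is an isomorphism.

Suppose that $\dim G\neq n-t$, and let $F$ be as in Proposition \ref{dimension}.
Then $R_F\otimes c\neq0$, so $q_F\otimes c\neq0$ in $\hC(F)$.
Since $F$ is connected and $1$-truncated, the system $(F_\alpha)$ is $BH$ for an extension $H$ of $G$ by a finite group.
An open subgroup $K\subset H$ defines a finite cover $g_K\colon F_K\to F$ with $\CC(F_K)=\CC^{BK}$.
Consider the colimit preserving functor
\[
\Theta_K\colon\Ind_t(\CC^{BK})\too\hC(F),\qquad M\longmapsto q_F\otimes g_{K!}M.
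\]
We have $\Theta_H(c)\neq0$.
If $K$ has image $U\neq G$ in $G$, then $F_K$ maps to $G/U$, and $\Theta_K=0$ by Lemma \ref{orbit}.
So the subgroups $K$ with $\Theta_K(c)\neq0$ surject onto $G$.
They thus have bounded index, and we choose a minimal one.

The surjection $K\to G$ is not an isomorphism.
Otherwise $g_K$ would be a point of $\Gamma F$, and $\Theta_K$ would vanish by Proposition \ref{split}(1) and the projection formula.
By the choice of $G$, the group $K$ does not detect $c$, and so neither does some finite quotient of $K$.
By Lemma \ref{tate}(2), $c$ lies in the localizing subcategory of $\Ind_t(\CC^{BK})$ generated by the objects $c[K/K']$, for proper open subgroups $K'\subsetneq K$.
But $\Theta_K(c[K/K'])\simeq\Theta_{K'}(c)=0$ by minimality.
So $\Theta_K(c)=0$, a contradiction.
\end{proof}

\begin{cor}\label{nonab}
Some $T(n)$-local category has a nonzero character, at some height $t$, with shift other than $L_p^{n-t}$ if and only if $\Sph_{T(n)}^{\tau Q}\neq0$ for some nonabelian finite group $Q$.
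\end{cor}

\begin{proof}
By Theorem \ref{shifts} and Step 2 of its proof, such a character has shift $L_G$ for a nonabelian group $G$ that detects $\one\in\cA$.
We may take for $Q$ any nonabelian finite quotient of $G$.
Conversely, $\Sph_{T(n)}^{\tau Q}$ is $L_n^f$-local.
If it is nonzero, then $Q$ detects $\one$ at some height $t\leq n$.
Theorem \ref{complete} gives a nonabelian group $G$ of dimension $n-t$ for which the character $C_G$ is nonzero.
\end{proof}

\begin{remark}
A recent preprint \cite{OAI} restricts the groups in Theorem \ref{shifts} further.
Let $Q$ be a finite quotient of $G$, and $X$ a finite pointed $Q$-CW complex.
The inclusion $X^Q\to X$ becomes an isomorphism in the nonzero category $\Ch_Q(\cA)$.
So if $X$ is $K(n)$-acyclic, then $X^Q$ is $K(t)$-acyclic.
According to \cite{OAI}, this implication forces $Q$ to have a subnormal series of length $n-t$ with cyclic quotients.
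Granting this, compactness and a dimension count show that $G$ is an iterated extension of $n-t$ copies of $\ZZ_p$.
Nothing else in this paper depends on this remark.
\end{remark}

\end{document}
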